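\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Entropy Numbers of Limiting Sobolev Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 47B06, 41A46, 46E30}
\keywords{entropy numbers, Trudinger embedding, Besov spaces, Triebel--Lizorkin spaces, exponential Orlicz spaces, logarithmic Lipschitz spaces}

\begin{document}

\begin{abstract}
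We determine the exact order of the entropy numbers of the compact embeddings of Trudinger type and of Brezis--Wainger type.

For $1<p<\infty$ and $0<\nu<p'$, the $k$th entropy number of the embedding of $B^{n/p}_{p,p}(\Omega)$ or $H^{n/p}_p(\Omega)$ into $\exp L^\nu(\Omega)$ is shown to be of order $k^{-\min\{1/p,\,1/\nu-1/p'\}}$. This proves a conjecture that goes back to Triebel's work of 1993. We also solve the corresponding problem of Edmunds and Haroske for embeddings into logarithmic Lipschitz spaces.

Both results are special cases of one formula, which covers the Besov and Triebel--Lizorkin spaces with all $0<p<\infty$ and $0<q\le\infty$, targets with an arbitrary fine index, and all borderline values of the parameters. The formula exhibits logarithmic factors in the borderline cases and, for Besov spaces with $p<\min\{1,q\}$, a third rate of decay.
\end{abstract}

\maketitle

\section{Introduction}

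It has been known since the 1960s, from the work of Yudovich \cite{Yu} and Trudinger \cite{Tru} among others, that the functions in a Sobolev space of critical smoothness are exponentially integrable. Fractional versions are due to Peetre \cite{Pe} and Strichartz \cite{St}. For a bounded domain $\Omega\subseteq\R^n$ and $1<p<\infty$, one has
\begin{equation}\label{i:Trudinger}
H^{n/p}_p(\Omega)\hookrightarrow\exp L^\nu(\Omega)\quad\text{and}\quad B^{n/p}_{p,p}(\Omega)\hookrightarrow\exp L^\nu(\Omega),\qquad 0<\nu\le p'.
\end{equation}
Hansson \cite{Han} and Brezis and Wainger \cite{BW} later refined the target within the Lorentz--Zygmund scale. The latter authors also showed that one more derivative yields the modulus of continuity $t|\log t|^{1/p'}$. In the customary notation,
\begin{equation}\label{i:BW}
H^{1+n/p}_p(\Omega)\hookrightarrow\Lip^{(1,-\alpha)}(\Omega),\qquad \alpha\ge 1/p'.
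\end{equation}
These embeddings are compact precisely when $\nu<p'$ and $\alpha>1/p'$, respectively.

The degree of compactness of an embedding is commonly measured by its entropy numbers $e_k$, which also control the eigenvalues of related operators (see \cite{ET}). Away from limiting situations, their behavior has been understood since the work of Birman and Solomyak \cite{BiS}: a loss of $s$ derivatives gives $e_k\approx k^{-s/n}$. For Sobolev spaces of subcritical smoothness and Zygmund targets close to the optimal Lebesgue space, the exact order was found by Edmunds and Netrusov \cite{EN}.

The embeddings \eqref{i:Trudinger} have proved more resistant. In 1993, Triebel \cite{Tr93} (see also \cite[Section~3.4]{ET}) showed that $e_k\approx k^{-1/p}$ when $\nu<p/(p+2)$. For larger $\nu$, he obtained upper and lower bounds with different powers of $k$. The lower bounds were conjectured to be sharp (see \cite{Ku}), that is,
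\begin{equation}\label{i:conj}
e_k\approx
\begin{cases}
k^{-1/p}&\text{if $0<\nu\le1$},\\
k^{-(1/\nu-1/p')}&\text{if $1<\nu<p'$}.
\end{cases}
\end{equation}
The upper bounds were improved by K\"uhn \cite{Ku}. More general domain and target spaces were then treated by K\"uhn and Schonbek \cite{KS} and by Edmunds and Gurka \cite{EG}, and an abstract extrapolation method was developed by Cobos and K\"uhn \cite{CK12}. As far as we are aware, \eqref{i:conj} has remained open.

The history of \eqref{i:BW} is similar. The study of the entropy numbers of $B^{1+n/p}_{p,q}(\Omega)\hookrightarrow\Lip^{(1,-\alpha)}(\Omega)$ was begun by Edmunds and Haroske \cite{EH99,EH00} and continued in \cite{CK01}. Cobos, K\"uhn, and Schonbek \cite{CKS} proved that they behave like $k^{-1/p}$ up to logarithmic factors when $\alpha>\max\{1+2/p-1/q,1/p\}$. This leaves two questions: what is the logarithmic factor, and what happens for smaller $\alpha$?

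The difficulty can be seen on a single logarithmic spike, that is, a sum of $J$ bumps of equal height whose supports shrink dyadically to a point. If the frequency levels are treated separately, locating the bumps takes about $J^2$ bits. Since the supports are nested, about $J$ bits are in fact enough. A sharp estimate has to make this saving for every function in the unit ball.

In this paper, we prove \eqref{i:conj} and answer both questions. Let $0<p<\infty$ and $0<q,r\le\infty$. Let $A$ stand for $B$ or $F$, and put $\bar q=q$ if $A=B$ and $\bar q=p$ if $A=F$. For $\alpha>(1-1/\bar q)_+$, consider the three numbers
\begin{equation}\label{i:kappas}
\kappa_1=\alpha-\Big(1-\frac1{\bar q}\Big)_+,\qquad\kappa_2=\frac12\Big(\alpha+\frac1{\bar q}\Big),\qquad\kappa_3=\frac1p,
\end{equation}
and let $\kappa$ be their minimum. Put $\theta=(\kappa+1/r-1/\bar q)_+$ if the minimum is attained more than once, and $\theta=0$ otherwise. Put also $\beta=\min\{\kappa_1-\kappa,2(\kappa_2-\kappa)\}$. Our main result (Theorem~\ref{thm:main}) states that
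\begin{align*}
e_k\big(A^{n/p}_{p,q}(\Omega)\hookrightarrow L^{\infty,r}(\log L)^{-\alpha-1/r}(\Omega)\big)&\approx k^{-\kappa}(\log k)^{\theta},\\
e_k\big(A^{1+n/p}_{p,q}(\Omega)\hookrightarrow \Lip^{(1,-\alpha-1/r)}_{\infty,r}(\Omega)\big)&\approx k^{-\kappa}(\log k)^{\theta-\beta}.
\end{align*}
For $r=\infty$, the targets are $\exp L^{1/\alpha}(\Omega)$ and $\Lip^{(1,-\alpha)}(\Omega)$. The first formula contains \eqref{i:conj}, including the borderline case $\nu=1$. For the embedding \eqref{i:BW}, the second one gives
\begin{equation}\label{i:lip}
e_k\approx
\begin{cases}
k^{-(\alpha-1/p')}&\text{if $1/p'<\alpha\le1$},\\
k^{-1/p}(\log k)^{1-\alpha}&\text{if $\alpha>1$}.
\end{cases}
\end{equation}

Section~\ref{sec:prel} contains the definitions and arranges a wavelet basis into dyadic trees. In Section~\ref{sec:trees}, we show that a sequence of wavelet coefficients can be approximated at the above rates by its restriction to a tree with about $k$ vertices (Theorem~\ref{thm:tree}). The tree depends on the sequence. Adaptive approximation of this kind goes back to \cite{BiS}, and adaptively chosen subtrees were used by Lifshits \cite{Li} and by Lifshits and Linde \cite{LL} for summation operators. In the borderline cases, we share the vertices among the scales according to the size of the sequence there, in the spirit of \cite{EN}.

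In Section~\ref{sec:entropy}, we turn this into an entropy bound by the tree encoding argument of Cohen, Dahmen, Daubechies, and DeVore \cite{CDDD}. The lower bounds come from sums of spikes that live at separated scales, so that their norms add up as in a sequence space, both in the domain and in the target. Sums of this type were used by Lang and Mihula \cite{LM} to show that certain optimal Sobolev embeddings are not strictly singular. Here the number, the length, and the position of the spikes vary as well, and the numbers \eqref{i:kappas} correspond to the three extreme choices.

\section{Preliminaries}\label{sec:prel}

We fix a nonempty bounded open set $\Omega\subseteq\R^n$, $n\ge1$, a letter $A\in\{B,F\}$, and parameters
\[
0<p<\infty,\qquad 0<q,r\le\infty,\qquad \sigma\in\{0,1\},\qquad\alpha>(1-1/\bar q)_+,
\]
where $\bar q=q$ if $A=B$ and $\bar q=p$ if $A=F$. Scalars may be real or complex. The symbols $\lesssim$, $\gtrsim$, and $\approx$ indicate inequalities up to positive constants that depend only on these data and on the wavelets chosen below. The usual modifications apply to infinite exponents, and $\#E$ is the cardinality of $E$.

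\subsection{Function spaces}

The Besov and Triebel--Lizorkin spaces $A^s_{p,q}(\Omega)$ consist of the restrictions to $\Omega$ of the elements of $A^s_{p,q}(\R^n)$ and carry the quotient quasinorm (see \cite{Tr08}). For $1<p<\infty$, we have $H^s_p=F^s_{p,2}$. Our domain space is
\[
X_\sigma(\Omega)=A^{\sigma+n/p}_{p,q}(\Omega).
\]

For a function $f$ on $\Omega$, let $f^*$ be its nonincreasing rearrangement, and let $\omega(f,t)$ be the supremum of $|f(x)-f(y)|$ over $x,y\in\Omega$ with $|x-y|\le t$. Let $\mathfrak m$ be the measure $dt/(t\log(e/t))$ on $(0,1)$. The target spaces $Y_\sigma(\Omega)$ are given by the quasinorms
\begin{align*}
\|f\|_{Y_0(\Omega)}&=\big\|\log(e/t)^{-\alpha}f^*(|\Omega|t)\big\|_{L^r(\mathfrak m)},\\
\|f\|_{Y_1(\Omega)}&=\sup_\Omega|f|+\big\|\log(e/t)^{-\alpha}\,t^{-1}\omega(f,t)\big\|_{L^r(\mathfrak m)}.
\end{align*}
Thus $Y_0$ is the Lorentz--Zygmund space $L^{\infty,r}(\log L)^{-\alpha-1/r}$, and $Y_1$ is the space $\Lip^{(1,-\alpha-1/r)}_{\infty,r}$ of \cite{Har}. For $r=\infty$, we have $Y_0=\exp L^{1/\alpha}$ and $Y_1=\Lip^{(1,-\alpha)}$, up to equivalent quasinorms.

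We will discretize these quasinorms by means of the disjoint intervals
\[
I_l=\big(e^{1-2^{l+1}},e^{1-2^l}\big),\qquad l=0,1,2,\dots,
\]
which cover $(0,1)$ up to a countable set and satisfy
\begin{equation}\label{p:intervals}
\mathfrak m(I_l)=\log2\qquad\text{and}\qquad 2^l<\log(e/t)<2^{l+1}\quad\text{for $t\in I_l$}.
\end{equation}
Translations and dilations induce isomorphisms of all the spaces above. Hence we may and do assume that $[0,1]^n\subseteq\Omega$.

\subsection{Entropy numbers}

The $k$th \emph{entropy number} $e_k(S)$ of a bounded operator $S\colon X\to Y$ between quasinormed spaces is the infimum of those $\varepsilon>0$ for which the image of the unit ball can be covered by $2^{k-1}$ balls of radius $\varepsilon$. It is nonincreasing in $k$. If there are $2^k$ elements of quasinorm at most $R$ whose images have mutual distances at least $d$, then $e_k(S)\gtrsim d/R$.

Let $0<\varrho\le1$, and let $\|\cdot\|$ be a quasinorm on a space of real dimension $d$ such that $\|\cdot\|^\varrho$ is subadditive. A comparison of volumes shows that a ball of radius $R$ can be covered by at most
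\begin{equation}\label{p:volume}
\big(1+2(R/\varepsilon)^\varrho\big)^{d/\varrho}
\end{equation}
balls of radius $\varepsilon$.

\subsection{Wavelets and dyadic trees}

Let $\D$ be the family of the half-open dyadic subcubes of $[0,1)^n$. A cube $Q\in\D$ of side $2^{-j}$ has \emph{level} $j(Q)=j$. A \emph{tree} is a finite set $T\subseteq\D$ that contains, along with each of its cubes, all its ancestors in $\D$. For a sequence $\lambda=(\lambda_Q)_{Q\in\D}$, we write $\lambda_j=(\lambda_Q)_{j(Q)=j}$ and
\[
\|\lambda\|_{b_{p,q}}=\Big(\sum_{j\ge0}\|\lambda_j\|_{\ell_p}^q\Big)^{1/q},\qquad
\|\lambda\|_{f_{p,q}}=\Big\|\Big(\sum_{Q\in\D}\big(|\lambda_Q||Q|^{-1/p}\chi_Q\big)^q\Big)^{1/q}\Big\|_{L^p}.
\]
We let $a_{p,q}$ be $b_{p,q}$ if $A=B$ and $f_{p,q}$ if $A=F$. For $E\subseteq\D$, the sequence $\lambda1_E$ agrees with $\lambda$ on $E$ and vanishes elsewhere.

Let $\psi\in C^1(\R^n)$ be supported in $[0,1]^n$. For $Q=x_Q+2^{-j}[0,1)^n$, set $\psi_Q(x)=\psi(2^j(x-x_Q))$. Both $\psi_Q$ and $\nabla\psi_Q$ vanish outside $Q$. We define
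\[
W_\psi\lambda=\sum_{Q\in\D}\lambda_Q2^{-\sigma j(Q)}\psi_Q.
\]
There are a finite set $\Psi$ of such real-valued functions and a finite set $\Gamma\subseteq\R^n$ with the following two properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Every $f$ in the unit ball of $X_\sigma(\Omega)$ can be written on $\Omega$ as
\[
f=\sum_{\psi\in\Psi}\sum_{z\in\Gamma}(W_\psi\lambda^{\psi,z})(\cdot-z),\qquad\text{where }\|\lambda^{\psi,z}\|_{a_{p,q}}\lesssim1.
\]
\item\label{W2} For some nonzero $\psi\in\Psi$, we have $\|W_\psi\lambda\|_{X_\sigma(\R^n)}\lesssim\|\lambda\|_{a_{p,q}}$ for all finitely supported $\lambda$.
\end{enumerate}

Let us derive them from the wavelet isomorphism theorem \cite[Theorem~1.20]{Tr08}. Take sufficiently smooth tensor product Daubechies wavelets whose generators are supported in $[0,M]^n$ with $M$ odd. Let $\Psi$ consist of the generators composed with $x\mapsto Mx$. After this dilation, the theorem says that $X_\sigma(\R^n)$ consists of the unconditionally convergent series of distributions
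\[
\sum_{\psi\in\Psi}\sum_{j\ge0}\sum_{m\in\Z^n}\lambda^\psi_{j,m}2^{-\sigma j}\psi(2^jx-m/M),
\]
in which the scaling function occurs only for $j=0$ and the coefficients have a finite $a_{p,q}$ quasinorm. This quasinorm is equivalent to that of $X_\sigma(\R^n)$. It is formed as above, with $\D$ replaced by the family of all cubes $Q_{j,m}=2^{-j}(m/M+[0,1)^n)$. (The $f_{p,q}$ quasinorm is not affected, up to constants, when each cube is replaced by a nearby cube of comparable size; see \cite[Proposition~2.7]{FJ}.)

Halving the sides of $Q_{j,m}$ produces the cubes $Q_{j+1,2m+Me}$, $e\in\{0,1\}^n$. Since $M$ is odd, every point of $\Z^n$ has exactly one representation of the form $2m+Me$. Consequently, the family of all $Q_{j,m}$ is the disjoint union of the translates $z+\D$, $z\in M^{-1}\Z^n$, as in the three lattice theorem of \cite{LN}. Only finitely many of the cubes $z+[0,1)^n$ meet $\Omega$, and \ref{W1} follows. Property \ref{W2} holds for every generator other than the scaling function.

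\section{Approximation on Trees}\label{sec:trees}

Our goal in this section is Theorem~\ref{thm:tree}, from which all the upper bounds for entropy numbers will follow. First, we give names to the rates and to the discrete counterparts of the target quasinorms.

\begin{definition}\label{def:rates}
Let $\kappa_1,\kappa_2,\kappa_3$ be as in \eqref{i:kappas}, and let $\kappa=\min\{\kappa_1,\kappa_2,\kappa_3\}$. The parameters are called \emph{borderline} if at least two of $\kappa_1,\kappa_2,\kappa_3$ are equal to $\kappa$. We set $\theta=(\kappa+1/r-1/\bar q)_+$ for borderline parameters and $\theta=0$ otherwise. Finally, we set $\beta=\min\{\kappa_1-\kappa,2(\kappa_2-\kappa)\}$ and
\[
w_\sigma(k)=k^{-\kappa}(\log k)^{\theta-\sigma\beta},\qquad k\ge2.
\]
\end{definition}

\begin{remark}\label{rem:phi}
We have $\kappa>0$ and $0\le\beta<\alpha$. Moreover, $\beta>0$ if and only if $\kappa_3<\min\{\kappa_1,\kappa_2\}$. The function
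\[
\varphi(v)=\max\{v-\kappa_1,\,2(v-\kappa_2)\},\qquad v\in[0,1/p],
\]
satisfies $\varphi(\kappa)=-\beta$, $\varphi(0)\le-\kappa$, and
\begin{equation}\label{t:phi}
\alpha+\varphi(v)-v=\big(\max\{v,1\}-1/\bar q\big)_+.
\end{equation}
\end{remark}

For $m\in\N\cup\{\infty\}$, let $H_m\lambda=\sum_{j(Q)<m}|\lambda_Q|\chi_Q$, and write $H=H_\infty$. We define
\begin{align*}
\|\lambda\|_{(0)}&=\big\|\big(2^{-l\alpha}\|H\lambda\|_{L^{2^l}}\big)_{l\ge0}\big\|_{\ell_r},\\
\|\lambda\|_{(1)}&=\big\|\big(2^{-l\alpha}\|H_{2^l}\lambda\|_{L^\infty}\big)_{l\ge0}\big\|_{\ell_r}.
\end{align*}
Both functionals are monotone in $|\lambda|$ and finite on finitely supported sequences. Their powers with exponent $\varrho=\min\{1,r\}$ are subadditive.

\begin{proposition}\label{prop:synthesis}
For $\psi\in\Psi$ and $z\in\R^n$, we have
\[
\|(W_\psi\lambda)(\cdot-z)\|_{Y_\sigma(\Omega)}\lesssim\|\lambda\|_{(\sigma)}.
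\]
\end{proposition}

\begin{proof}
Assume that $\|\lambda\|_{(\sigma)}<\infty$, and let $f=(W_\psi\lambda)(\cdot-z)$. If $\sigma=0$, the series converges absolutely in $L^1$ and $|W_\psi\lambda|\lesssim H\lambda$. By Chebyshev's inequality,
\[
f^*(|\Omega|t)\lesssim(|\Omega|t)^{-2^{-l}}\|H\lambda\|_{L^{2^l}}\lesssim\|H\lambda\|_{L^{2^l}}\qquad\text{for $t\in I_l$},
\]
and the claim follows from \eqref{p:intervals}.

Let $\sigma=1$, and put $h_l=\|H_{2^l}\lambda\|_{L^\infty}$, so that $h_l\le2^{l\alpha}\|\lambda\|_{(1)}$. The sum of the terms of $f$ with $2^i\le j(Q)<2^{i+1}$ is bounded by a multiple of $2^{-2^i}h_{i+1}$. Hence the series converges uniformly and $\sup|f|\lesssim\|\lambda\|_{(1)}$. The gradient of the sum of the terms with $j(Q)<2^{l+2}$ is bounded on $\R^n$ by a multiple of $h_{l+2}$. If $t\in I_l$ and $i\ge l+2$, then $1/t\le e^{2^{i-1}}$. Therefore,
\[
\frac{\omega(f,t)}t\lesssim h_{l+2}+\sum_{i\ge l+2}(e/4)^{2^{i-1}}h_{i+1}\lesssim h_{l+2}+\|\lambda\|_{(1)}\qquad\text{for $t\in I_l$}.
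\]
We multiply by $2^{-l\alpha}$, take the $\ell_r$ quasinorm, and use \eqref{p:intervals}.
\end{proof}

The next proposition deals with a block of $J$ consecutive levels. It says that few branches carry a large sum of coefficients. Removing a whole branch costs only about $J$ cubes, which is the saving described in the introduction.

\begin{proposition}\label{prop:block}
Let $L,J\in\N$, $K>0$, and $\B=\{Q\in\D:L+J\le j(Q)<L+2J\}$. For every sequence $\lambda$, there is a tree $T$ that has at most $2K$ cubes of level greater than $L$ and satisfies
\[
J^{-\alpha}\|H(\lambda1_{\B\setminus T})\|_{L^\infty}\le J^{\varphi(v)}K^{-v}\|\lambda1_\B\|_{b_{p,\bar q}}\qquad\text{for every $v\in[0,1/p]$}.
\]
\end{proposition}

\begin{proof}
Put $d=\|\lambda1_\B\|_{b_{p,\bar q}}$. If $d=0$, we take $T=\emptyset$, so let $d>0$. Fix $v\in[0,1/p]$ that minimizes $J^{\varphi(v)}K^{-v}$, and set $\tau=dJ^{\alpha+\varphi(v)}K^{-v}$. Call $Q\in\B$ \emph{heavy} if there is a point $x\in Q$ such that
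\begin{equation}\label{t:heavy}
\sum_{P\in\B,\ x\in P\subseteq Q}|\lambda_P|>\tau.
\end{equation}
Let $Q_1,\dots,Q_s$ be the heavy cubes that are minimal with respect to inclusion. They are pairwise disjoint. Let $T$ consist of these cubes and all their ancestors. Then $T$ contains every heavy cube and has at most $2Js$ cubes of level greater than $L$. If a point $x$ lies in a cube from $\B\setminus T$, the largest such cube is not heavy. It follows that $H(\lambda1_{\B\setminus T})\le\tau$ everywhere.

It remains to show that $Js\le K$, and we may assume that $s\ge1$. For $i=1,\dots,s$, choose $x_i\in Q_i$ as in \eqref{t:heavy}. For each of the $J$ levels $j$ of $\B$, define a vector $z_j\in\R^s$ as follows. If $P$ is the cube of level $j$ containing $x_i$, the $i$th coordinate of $z_j$ is $|\lambda_P|$ when $P\subseteq Q_i$, and it is $0$ otherwise. Let $u=1/v\in[p,\infty]$ and $\bar u=\min\{u,1\}$. As the cubes $Q_i$ are disjoint, we have $\|z_j\|_{\ell_u}\le\|\lambda_j\|_{\ell_u}\le\|\lambda_j\|_{\ell_p}$. Every coordinate of $\sum_jz_j$ exceeds $\tau$. Hence, by H\"older's inequality and \eqref{t:phi},
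\[
\tau s^v<\Big\|\sum_jz_j\Big\|_{\ell_u}\le\Big(\sum_j\|\lambda_j\|_{\ell_p}^{\bar u}\Big)^{1/\bar u}\le dJ^{(1/\bar u-1/\bar q)_+}=\tau(K/J)^v.
\]
This forces $v>0$ and $s<K/J$.
\end{proof}

We now apply this to blocks of dyadic lengths and distribute the available cubes among them.

\begin{proposition}\label{prop:besov}
Let $L\in\N$ and $k=2^{nL}$. If $\|\lambda\|_{b_{p,\bar q}}\le1$, there is a tree $T$ containing all cubes of level at most $L$ such that
\begin{equation}\label{t:goal}
\#T\lesssim k\qquad\text{and}\qquad\|\lambda1_{\D\setminus T}\|_{(\sigma)}\lesssim w_\sigma(k).
\end{equation}
\end{proposition}

\begin{proof}
For $i\ge0$, let $\B_i=\{Q\in\D:L+2^i\le j(Q)<L+2^{i+1}\}$ and $d_i=\|\lambda1_{\B_i}\|_{b_{p,\bar q}}$. Then $\|(d_i)\|_{\ell_{\bar q}}\le1$. The blocks with $d_i=0$ contribute nothing and will be ignored. We will choose numbers $K_i>0$ with $\sum_iK_i\lesssim k$. Let $T$ consist of all cubes of level at most $L$ together with the trees given by Proposition~\ref{prop:block} for $J=2^i$ and $K=K_i$. Then $\#T\lesssim k$. Put
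\[
\mu=\lambda1_{\D\setminus T},\qquad g_i=H(\mu1_{\B_i}),\qquad\varepsilon_i=2^{-i\alpha}\|g_i\|_{L^\infty}.
\]
We have
\begin{equation}\label{t:eps}
\varepsilon_i\le d_i2^{i\varphi(v)}K_i^{-v}\qquad\text{for every $v\in[0,1/p]$}.
\end{equation}

We first show that, for any choice of the numbers $K_i$,
\begin{equation}\label{t:glue}
\|\mu\|_{(\sigma)}\lesssim\|(\varepsilon_i)\|_{\ell_r}+k^{-1/p}.
\end{equation}
We use the fact that convolution with a sequence from $\ell_\varrho(\Z)$ is bounded on $\ell_r(\Z)$. For $\sigma=1$, it is then enough to observe that
\begin{equation}\label{t:hardy}
2^{-l\alpha}\|H_{2^l}\mu\|_{L^\infty}\le\sum_{i<l}2^{-(l-i)\alpha}\varepsilon_i.
\end{equation}
For $\sigma=0$, put $\tilde\varepsilon_i=\varepsilon_i+2^{-i\alpha}k^{-1/p}$. The $L^p$ quasinorm of $\sum_{j(Q)=j}|\lambda_Q|\chi_Q$ is at most $2^{-jn/p}$. Summing over $j\ge L+2^i$, we obtain
\[
\|g_i\|_{L^p}\lesssim k^{-1/p}2^{-n2^i/p}\le2^{i\alpha}\tilde\varepsilon_i2^{-n2^i/p}.
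\]
Since also $\|g_i\|_{L^\infty}\le2^{i\alpha}\tilde\varepsilon_i$, we have, uniformly in $u\ge p$,
\[
\|g_i\|_{L^u}\le\|g_i\|_{L^\infty}^{1-p/u}\|g_i\|_{L^p}^{p/u}\lesssim2^{i\alpha}\tilde\varepsilon_i2^{-n2^i/u}.
\]
We take $u=(1+p)2^l$. As $H\mu=\sum_ig_i$ is supported in a set of measure $1$, it follows that
\[
2^{-l\alpha}\|H\mu\|_{L^{2^l}}\lesssim\sum_{i\ge0}\tilde\varepsilon_i\,2^{(i-l)\alpha}2^{-n2^{i-l}/(1+p)}.
\]
The right-hand side is a convolution with a sequence from $\ell_\varrho(\Z)$, and so \eqref{t:glue} holds. To choose the numbers $K_i$, we distinguish three cases.

\emph{Case 1: the parameters are borderline.} Then $\beta=0$ and $\varphi(\kappa)=0$. Let $N=nL$ and $1/u=\kappa+1/r$. H\"older's inequality gives $\sum_{i<N}(d_iN^{-\theta})^u\le1$. Set $K_i=k(d_iN^{-\theta})^u$ for $i<N$ and $K_i=2^{-i}$ for $i\ge N$. Using \eqref{t:eps} with $v=\kappa$ and $v=0$, respectively, we get
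\[
\varepsilon_i\le k^{-\kappa}N^\theta(d_iN^{-\theta})^{u/r}\quad\text{for $i<N$},\qquad\varepsilon_i\le2^{-i\kappa}\quad\text{for $i\ge N$}.
\]
Thus $\|(\varepsilon_i)\|_{\ell_r}\lesssim k^{-\kappa}N^\theta$, and \eqref{t:goal} follows from \eqref{t:glue}.

\emph{Case 2: the minimum $\kappa$ is attained only by $\kappa_1$ or only by $\kappa_2$.} Then $\theta=\beta=0$. There are $c\in\{1,2\}$ and $\eta>0$ such that $[\kappa-\eta,\kappa+\eta]\subseteq[0,1/p]$ and $\varphi(v)=c(v-\kappa)$ on this interval. Define $i_0\in\R$ by $2^{ci_0}=k$, and set $K_i=k2^{-p\eta|i-i_0|/2}$. We use \eqref{t:eps} with $v=\kappa+\eta$ for $i\le i_0$ and with $v=\kappa-\eta$ for $i>i_0$. This yields
\[
\varepsilon_i\le k^{-\kappa}2^{c(i-i_0)(v-\kappa)}2^{vp\eta|i-i_0|/2}\le k^{-\kappa}2^{-\eta|i-i_0|/2},
\]
and \eqref{t:goal} again follows from \eqref{t:glue}.

\emph{Case 3: the minimum $\kappa$ is attained only by $\kappa_3$.} Then $\theta=0$ and $0<\beta<\alpha$. Let $\eta=\frac12\min\{\beta,\alpha-\beta\}$, $i_0=\sigma\log_2L$, and $K_i=k2^{-p\eta|i-i_0|}$. By \eqref{t:eps} with $v=\kappa=1/p$,
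\[
\varepsilon_i\le k^{-\kappa}2^{-i\beta+\eta|i-i_0|}.
\]
If $\sigma=0$, then $i_0=0$, and \eqref{t:glue} gives \eqref{t:goal}. If $\sigma=1$, then $H_{2^l}\mu=0$ for $l\le i_0$. For $l>i_0$ and $i<l$, we have $|i-i_0|\le(l-i)+(l-i_0)$. Hence \eqref{t:hardy} shows that
\begin{align*}
2^{-l\alpha}\|H_{2^l}\mu\|_{L^\infty}&\le k^{-\kappa}2^{-l\beta+\eta(l-i_0)}\sum_{i<l}2^{-(l-i)(\alpha-\beta-\eta)}\\
&\lesssim k^{-\kappa}L^{-\beta}2^{-(\beta-\eta)(l-i_0)}.
\end{align*}
Therefore, $\|\mu\|_{(1)}\lesssim k^{-\kappa}L^{-\beta}\approx w_1(k)$.
\end{proof}

The space $f_{p,q}$ is larger than $b_{p,p}$ when $q>p$. Nevertheless, a stopping time argument shows that it admits the same rate of approximation.

\begin{theorem}\label{thm:tree}
Let $L\in\N$ and $k=2^{nL}$. If $\|\lambda\|_{a_{p,q}}\le1$, there is a tree $T$ satisfying \eqref{t:goal}.
\end{theorem}

\begin{proof}
For $A=B$, this is Proposition~\ref{prop:besov}. Let $A=F$, so that $\bar q=p$. The function $G=\sup_Q|\lambda_Q||Q|^{-1/p}\chi_Q$ satisfies $\|G\|_{L^p}\le1$. For $l\in\Z$, let $\PP_l$ be the family of the maximal cubes $P\in\D$ with $|\lambda_P||P|^{-1/p}>2^l$. These cubes partition the set $\{G>2^l\}$. Put $\PP=\bigcup_l\PP_l$, and define $\mu_P\ge0$ by
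\[
\mu_P^p=\sum_{l:\,P\in\PP_l}2^{(l+1)p}|P|,\qquad P\in\D.
\]
Then $\sum_P\mu_P^p=\sum_l2^{(l+1)p}|\{G>2^l\}|\lesssim1$.

Suppose that $\lambda_Q\ne0$, and let $l$ satisfy $2^l<|\lambda_Q||Q|^{-1/p}\le2^{l+1}$. Then $Q$ lies in some $P\in\PP_l$. Let $\pi(Q)$ be the smallest cube from $\PP$ containing $Q$. Either $\pi(Q)=P$, or $\pi(Q)\subsetneq P$. In the latter case, $\pi(Q)\in\PP_{l'}$ for some $l'>l$, by maximality. In both cases,
\begin{equation}\label{t:dom}
|\lambda_Q|\le\mu_{\pi(Q)}\big(|Q|/|\pi(Q)|\big)^{1/p}.
\end{equation}

Let $T_0$ be the tree that Proposition~\ref{prop:besov} assigns to a suitable constant multiple of $\mu\in b_{p,p}$. We obtain $T$ by adding to $T_0$, for each $P\in T_0$, all the cubes $Q\subseteq P$ with $\mu_P^p|Q|/|P|>1/k$. The set $T$ is a tree. The number of cubes added for a given $P$ is at most
\[
\sum_{m\ge0:\ 2^{nm}<k\mu_P^p}2^{nm}\le2k\mu_P^p.
\]
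Hence $\#T\lesssim k$.

Write $\lambda1_{\D\setminus T}=\lambda'+\lambda''$, where $\lambda'$ collects the nonzero entries with $\pi(Q)\notin T_0$ and $\lambda''$ those with $\pi(Q)\in T_0$. Summing the geometric series in \eqref{t:dom}, we get $H_m\lambda'\lesssim H_m(\mu1_{\D\setminus T_0})$ pointwise for all $m\in\N\cup\{\infty\}$. Thus $\|\lambda'\|_{(\sigma)}\lesssim w_\sigma(k)$.

To estimate $\lambda''$, fix a point $x$ and consider the cubes $Q\ni x$ with $\lambda''_Q\ne0$. Since such a cube is not in $T_0$, it is contained in every cube of $T_0$ that contains $x$. Hence $\pi(Q)$ is the smallest cube from $\PP\cap T_0$ containing $x$, which does not depend on $Q$. The right-hand sides of \eqref{t:dom} for these $Q$ are therefore distinct terms of a geometric sequence with ratio $2^{-n/p}$. Each of them is at most $k^{-1/p}$, because $Q\notin T$. It follows that $H\lambda''\lesssim k^{-1/p}$. As $\lambda''$ vanishes on the levels $j\le L$ and $\beta<\alpha$, we conclude that
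\[
\|\lambda''\|_{(\sigma)}\lesssim k^{-1/p}L^{-\sigma\alpha}\lesssim w_\sigma(k).\qedhere
\]
\end{proof}

\section{Limiting Embeddings and Their Entropy Numbers}\label{sec:entropy}

We denote by $\id_\sigma$ the embedding of $X_\sigma(\Omega)$ into $Y_\sigma(\Omega)$. Two propositions precede the main theorem. The first one converts tree approximation into a covering, by the method of \cite{CDDD}.

\begin{proposition}\label{prop:upper}
The embedding $\id_\sigma$ is bounded, and $e_k(\id_\sigma)\lesssim w_\sigma(k)$ for $k\ge2$.
\end{proposition}

\begin{proof}
Let $U$ be the unit ball of $a_{p,q}$, and write $\delta_L=w_\sigma(2^{nL})$. Note that $\delta_L\approx\delta_{L+1}$. For $\lambda\in U$, take the trees from Theorem~\ref{thm:tree} and replace each of them by its union with the preceding ones. We obtain trees $\emptyset=T_0\subseteq T_1\subseteq T_2\subseteq\cdots$ such that
\[
\#T_L\lesssim2^{nL}\qquad\text{and}\qquad\|\lambda1_{\D\setminus T_L}\|_{(\sigma)}\lesssim\delta_L\qquad\text{for $L\ge1$}.
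\]
The cubes of $T_1$ have bounded levels, and $|\lambda_Q|\le1$ for all $Q$. Thus $\|\lambda\|_{(\sigma)}\lesssim1$. By \ref{W1} and Proposition~\ref{prop:synthesis}, $\id_\sigma$ is bounded. Moreover,
\begin{equation}\label{e:layers}
\|\lambda1_{T_L\setminus T_{L-1}}\|_{(\sigma)}\lesssim\delta_L\qquad\text{for $L\ge1$}.
\end{equation}

Fix $N\in\N$. A nonempty tree is determined if we run through its cubes level by level and record which children of each cube belong to it. Hence there are at most $2^{2^nm}$ nonempty trees with at most $m$ cubes. Consequently, as $\lambda$ ranges over $U$, the logarithm of the number of possible sequences $(T_1,\dots,T_N)$ is at most a multiple of $2^{nN}$.

Consider the elements of $U$ that share one such sequence. For $1\le L\le N$, the sequences supported in $T_L\setminus T_{L-1}$ form a space whose real dimension is at most a multiple of $2^{nL}$. We cover the ball \eqref{e:layers} of this space by balls of radius $2^{L-N}\delta_N$. The ratio of the two radii is at most $C^{N-L+1}$ for some constant $C$. By \eqref{p:volume}, the logarithm of the number of balls needed is at most a multiple of $(N-L+1)2^{nL}$. These quantities add up to at most a multiple of $2^{nN}$. Each of the considered elements differs from a sum of $N$ centers, one for each $L$, by at most a multiple of
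\[
\Big(\delta_N^\varrho+\sum_{L=1}^N\big(2^{L-N}\delta_N\big)^\varrho\Big)^{1/\varrho}\lesssim\delta_N.
\]

We have shown that, for some constant $C$, the set $U$ can be covered by $2^{C2^{nN}}$ balls of radius $C\delta_N$ with respect to $\|\cdot\|_{(\sigma)}$. We apply this to each of the finitely many sequences in \ref{W1} and use Proposition~\ref{prop:synthesis}. It follows that $e_{C'2^{nN}}(\id_\sigma)\lesssim\delta_N$ for some $C'\in\N$ independent of $N$. The claim follows by monotonicity.
\end{proof}

The second proposition provides the lower bounds. For each $i$ in a set $I$, we use spikes at depth about $2^i$. They form $2^{x_i}$ groups that occupy disjoint sets of levels, and each group has $2^{y_i}$ members.

\begin{proposition}\label{prop:spikes}
Let $N\ge2$ be an integer, and let $I$ be a nonempty finite set of nonnegative integers. Suppose that for each $i\in I$ we are given integers $x_i$ and $y_i$ such that
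\begin{equation}\label{e:admissible}
0\le x_i\le i,\qquad y_i\ge0,\qquad i+x_i+y_i=N,\qquad 2^N\#I\le2^{2^i}.
\end{equation}
Set $R_i=2^{-\kappa_1(i-x_i)-2\kappa_2x_i-\kappa_3y_i}$ and $k=2^{N-2}\#I$. Then
\[
e_k(\id_\sigma)\gtrsim(\#I)^{1/r-1/\bar q}\min_{i\in I}R_i.
\]
\end{proposition}

\begin{proof}
Take $\psi$ from \ref{W2}. The continuous function $\partial_1^\sigma\psi$ does not vanish identically. After multiplying $\psi$ by a real constant, we can therefore find two different cubes $Q_0,Q_1\in\D$ of the same level $D$ on which $\partial_1^\sigma\psi\ge1$. We assign a cube $Q_\gamma$ to every finite binary word $\gamma$. The empty word corresponds to $[0,1)^n$. For $e\in\{0,1\}$, the cube $Q_{\gamma e}$ is the image of $Q_e$ under the homothety that maps $[0,1)^n$ onto $Q_\gamma$. A word of length $m$ gives a cube of level $Dm$. Two such cubes are disjoint unless one word is a prefix of the other. Moreover,
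\begin{equation}\label{e:positive}
\partial_1^\sigma\big(2^{-\sigma j(Q_\gamma)}\psi_{Q_\gamma}\big)\ge1\quad\text{on $Q_{\gamma'}$ whenever $\gamma$ is a proper prefix of $\gamma'$}.
\end{equation}

For $i\in I$, we use the abbreviations
\[
J=2^i,\qquad g=2^{x_i},\qquad s=2^{y_i},\qquad
h=\begin{cases}J/g&\text{if $\bar q\ge1$},\\1&\text{if $\bar q<1$},\end{cases}
\]
and we set $c_i=s^{-1/p}(gh)^{-1/\bar q}$. Since $2\kappa_2=\kappa_1+\max\{1,1/\bar q\}$, we have
\begin{equation}\label{e:height}
J^{-\alpha}c_ih=J^{-\kappa_1}g^{-\max\{1,1/\bar q\}}s^{-1/p}=R_i.
\end{equation}

The spikes are labeled by the triples $(i,m,m')$ with $i\in I$, $0\le m<g$, and $1\le m'\le s$. There are at most $2^N\#I$ labels. By \eqref{e:admissible}, we can fix distinct binary words $\zeta$ of length $2^{\min I}$, one for each label. A \emph{configuration} is a choice, for each label $(i,m,m')$, of a further binary word $\xi$ of length $J$. The \emph{spike} with this label then consists of the $h$ cubes $Q_\gamma$, where $\gamma$ runs through the prefixes of the infinite word $\zeta\xi000\dots$ whose lengths lie in
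\[
\big[\,2J+mh,\ 2J+(m+1)h\,\big)\subseteq[2J,3J).
\]
All these cubes lie in $Q_{\zeta\xi}$. We identify the configuration with the sequence $\lambda$ that equals $c_i$ on the cubes of each spike with first index $i$ and vanishes elsewhere.

The spikes with first index $i$ occupy $gh$ levels, with $s$ cubes on each of them. Different values of $i$ use different levels. Hence $\|\lambda\|_{b_{p,\bar q}}=(\#I)^{1/\bar q}$. Furthermore, different spikes lie in disjoint cubes, and the numbers $\lambda_Q|Q|^{-1/p}$ grow geometrically along each spike. Thus $\|\lambda\|_{f_{p,q}}\approx\|\lambda\|_{f_{p,p}}=\|\lambda\|_{b_{p,p}}$. For either choice of $A$, property \ref{W2} gives
\begin{equation}\label{e:source}
\|W_\psi\lambda\|_{X_\sigma(\Omega)}\lesssim(\#I)^{1/\bar q}.
\end{equation}

Let $\lambda$ and $\lambda'$ be two configurations, and let $f=W_\psi(\lambda-\lambda')$. We say that they \emph{differ at $i$} if they assign different words $\xi\ne\xi'$ to some label with first index $i$. In that case, let $P$ be the cube given by the prefix of $\zeta\xi000\dots$ of length $3J$. Its side is $2^{-3DJ}$. It is disjoint from all the cubes of $\lambda'$ and from the cubes of all the other spikes of $\lambda$. By \eqref{e:positive} and \eqref{e:height}, we have $\partial_1^\sigma f\ge c_ih=2^{i\alpha}R_i$ on $P$. Therefore,
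\begin{alignat*}{2}
f^*(|\Omega|t)&\ge2^{i\alpha}R_i&\qquad&\text{if $\sigma=0$ and $|\Omega|t<2^{-3nD2^i}$},\\
t^{-1}\omega(f,t)&\ge2^{i\alpha}R_i&&\text{if $\sigma=1$ and $t<2^{-3D2^i}$}.
\end{alignat*}
Both restrictions on $t$ are satisfied on $I_{i+l_0}$, where $l_0\in\N$ depends only on $n$, $D$, and $|\Omega|$. These intervals are disjoint for different $i$. If $\lambda$ and $\lambda'$ differ at more than half of the indices $i\in I$, it follows from \eqref{p:intervals} that
\begin{equation}\label{e:target}
\|W_\psi\lambda-W_\psi\lambda'\|_{Y_\sigma(\Omega)}\gtrsim(\#I)^{1/r}\min_{i\in I}R_i.
\end{equation}

For each $i$, the words $\xi$ have $gsJ=2^N$ letters in total. Thus there are $2^{4k}$ configurations. At most $2^{\#I}2^{2k}\le2^{3k}$ of them differ from a given one at no more than half of the indices. A greedy selection therefore yields $2^k$ configurations any two of which satisfy \eqref{e:target}. In view of \eqref{e:source}, the proof is complete.
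\end{proof}

The exponent of $R_i$ is a combination of $\kappa_1,\kappa_2,\kappa_3$ with the nonnegative weights $i-x_i$, $2x_i$, $y_i$, whose sum is $N$. This explains the definition of $\kappa$. When the minimum is attained twice, about $N$ different depths are equally efficient, and using all of them at once produces the logarithmic factor in our main theorem.

\begin{theorem}\label{thm:main}
Let $\Omega\subseteq\R^n$ be a nonempty bounded open set. Let $A\in\{B,F\}$, $0<p<\infty$, $0<q,r\le\infty$, and $\alpha>(1-1/\bar q)_+$. Let $\kappa$, $\theta$, and $\beta$ be as in Definition~\ref{def:rates}. Then, for all $k\ge2$,
\begin{align}
e_k\big(A^{n/p}_{p,q}(\Omega)\hookrightarrow L^{\infty,r}(\log L)^{-\alpha-1/r}(\Omega)\big)&\approx k^{-\kappa}(\log k)^{\theta},\label{e:main0}\\
e_k\big(A^{1+n/p}_{p,q}(\Omega)\hookrightarrow \Lip^{(1,-\alpha-1/r)}_{\infty,r}(\Omega)\big)&\approx k^{-\kappa}(\log k)^{\theta-\beta}.\label{e:main1}
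\end{align}
\end{theorem}

\begin{proof}
The upper bounds are contained in Proposition~\ref{prop:upper}. By monotonicity, it suffices to prove that $e_k(\id_\sigma)\gtrsim w_\sigma(k)$ along a sequence of values of $k$ that tends to infinity and whose consecutive terms are comparable. Below, $N$ runs through the multiples of $4$ that are so large that \eqref{e:admissible} holds for the stated choices.

Suppose first that $\kappa=\kappa_1$ or $\kappa=\kappa_2$, so that $\beta=0$. We apply Proposition~\ref{prop:spikes} with the single triple $(i,x_i,y_i)=(N,0,0)$ or $(N/2,N/2,0)$, respectively. Then $R_i=2^{-\kappa N}$ and $k=2^{N-2}$, whence $e_k(\id_\sigma)\gtrsim k^{-\kappa}$. This is the desired bound if $\theta=0$.

If $\theta>0$, the parameters are borderline, and we use one of the following families of triples:
\begin{alignat*}{3}
(i,x_i,y_i)&=(i,N-i,0),&\qquad&N/2\le i\le N,&\qquad&\text{if $\kappa=\kappa_1=\kappa_2$};\\
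(i,x_i,y_i)&=(i,0,N-i),&&N/2\le i\le N,&&\text{if $\kappa=\kappa_1=\kappa_3$};\\
(i,x_i,y_i)&=(i,i,N-2i),&&N/4\le i\le N/2,&&\text{if $\kappa=\kappa_2=\kappa_3$}.
\end{alignat*}
In each case, $R_i=2^{-\kappa N}$ for every $i$, $\#I\approx N$, and $k\approx N2^N$. Hence
\[
e_k(\id_\sigma)\gtrsim N^{1/r-1/\bar q}2^{-\kappa N}\approx k^{-\kappa}(\log k)^{\kappa+1/r-1/\bar q}=w_\sigma(k).
\]

We are left with the case $\kappa=1/p<\min\{\kappa_1,\kappa_2\}$, in which $\theta=0$. Let $\sigma=1$. Take $I=\{i\}$ with $N\le2^i<2N$, and let $y_i=N-i-x_i$. The choices $x_i=0$ and $x_i=i$ give
\[
R_i=2^{-\kappa N}2^{-i(\kappa_1-\kappa)}\qquad\text{and}\qquad R_i=2^{-\kappa N}2^{-2i(\kappa_2-\kappa)},
\]
respectively. The larger of these numbers is comparable to $2^{-\kappa N}N^{-\beta}$, and hence to $w_1(k)$ for $k=2^{N-2}$.

Finally, let $\sigma=0$, and let $\psi$ and $D$ be as in the proof of Proposition~\ref{prop:spikes}. Put $m=2^{nN}$. Consider the sequences $\lambda$ that equal $\pm m^{-1/p}$ on the $m$ cubes of level $N$ and vanish elsewhere. They satisfy $\|\lambda\|_{a_{p,q}}=1$. By the Gilbert--Varshamov bound, we can select at least $2^{cm}$ of them, with an absolute constant $c>0$, so that any two differ on at least $m/4$ cubes. For two selected sequences, we have $|W_\psi(\lambda-\lambda')|\ge2m^{-1/p}$ on a set of measure at least $2^{-nD}/4$. Thus $\|W_\psi(\lambda-\lambda')\|_{Y_0(\Omega)}\gtrsim m^{-1/p}$. Together with \ref{W2}, this gives $e_k(\id_0)\gtrsim k^{-1/p}$ for $k=\lfloor cm\rfloor$.
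\end{proof}

\begin{remark}\
\begin{enumerate}[label=(\roman*)]
\item Let $1<p<\infty$ and $\bar q=p$, which covers $B^s_{p,p}$, $H^s_p$, and all $F^s_{p,q}$. Then $\kappa_1=\alpha-1/p'$ and $\kappa_2=(\kappa_1+1)/2>\kappa$. The parameters are borderline exactly when $\alpha=1$, and then $\theta=1/r$. Moreover, $\beta=(\alpha-1)_+$. For $r=\infty$, formula \eqref{e:main0} with $\alpha=1/\nu$ is the conjecture \eqref{i:conj}, and formula \eqref{e:main1} is \eqref{i:lip}. For $r<\infty$ and $\alpha=1$, the order is $k^{-1/p}(\log k)^{1/r}$.

\item The test functions in the lower bounds have compact support in $\Omega$, and \ref{W2} controls their quasinorms on $\R^n$. Hence \eqref{i:conj} also holds for the domain space $W^{m,p}_0(\Omega)$ with $mp=n$ and $p>1$. In particular, it holds for the classical Trudinger embedding of $W^{1,n}_0(\Omega)$, $n\ge2$.

\item The minimum can be attained by $\kappa_2$ alone only if $A=B$ and $p<\min\{1,q\}$. For example, for the embedding $B^{2n}_{1/2,1}(\Omega)\hookrightarrow\exp L^{1/\alpha}(\Omega)$, we obtain
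\[
e_k\approx
\begin{cases}
k^{-\alpha}&\text{if $0<\alpha\le1$},\\
k^{-(\alpha+1)/2}&\text{if $1<\alpha<3$},\\
k^{-2}\log k&\text{if $\alpha=3$},\\
k^{-2}&\text{if $\alpha>3$}.
\end{cases}
\]

\item The proof of Proposition~\ref{prop:spikes} does not use the positivity of $\kappa_1$. If $0<\alpha\le(1-1/\bar q)_+$ and $\id_\sigma$ is bounded, the triple $(N,0,0)$ shows that $e_k(\id_\sigma)\gtrsim1$. Thus Theorem~\ref{thm:main} covers every $\alpha>0$ for which the embeddings are compact.
\end{enumerate}
\end{remark}

\end{document}
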